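\documentclass[a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Higher-order hierarchies from Lax pair expansions]{Higher-order lattice modified KdV and ABS hierarchies from Lax pair expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the compatibility condition between the Lax matrix of the lattice modified KdV equation and a graded matrix polynomial of any degree $n$. There are $n+1$ branches. One is a shift, and one is Hay's hierarchy, whose members are the original quad equation on sheared lattices. The other $n-1$ are shears of scalar equations of orders $3,5,\dots,2n-1$. We give these equations and their Lax pairs as determinants and prove that the orders are exact. The classification holds for graded matrices of every size. We also construct the determinant hierarchy for every equation on the ABS list, including Q4.
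\end{abstract}
\maketitle

\section{Introduction}
Our aim is to find all the equations that a polynomial Lax pair expansion produces from the lattice modified KdV equation (LMKdV), and to carry the resulting hierarchy over to the Adler--Bobenko--Suris (ABS) list \cite{abs}.

Bars and hats denote unit shifts in the lattice variables $l$ and $m$. The two-component form of LMKdV \cite{h09} is
\begin{equation}\label{lmkdv}
\frac{\hat{\bar x}}{\hat x}+\frac{\hat y}{y}=\frac{\hat{\bar x}}{\bar x}+\frac{\bar y}{y},\qquad
\frac{\hat{\bar y}}{\hat y}+\frac{\hat x}{x}=\frac{\hat{\bar y}}{\bar y}+\frac{\bar x}{x}.
\end{equation}
It is the compatibility condition
\begin{equation}\label{cc}
\hat LM=\bar ML
\end{equation}
of the matrices
\[
L=\begin{pmatrix}1&\nu y/\bar x\\ \nu x/\bar y&1\end{pmatrix},\qquad
M=\begin{pmatrix}1&\nu y/\hat x\\ \nu x/\hat y&1\end{pmatrix},
\]
where $\nu$ is the spectral parameter.

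Hay \cite{h12} kept $M$ and replaced $L$ by a polynomial of degree $n=2k+1$, with even entries on the diagonal and odd entries off it. He solved the resulting recursion relations by nested sums, and found that the $k$-th system is \eqref{lmkdv} on a sheared lattice. He left the structure of these solutions unexplained, and suggested that similar hierarchies exist for the ABS equations.

Hay's recursion divides by quantities that can vanish identically. We show that equations of higher order arise exactly when they do. The results are as follows.
\begin{itemize}
\item For every degree $n$ and every matrix size $N$, the expansion has $n+1$ branches (Theorem \ref{t1}). Hay's hierarchy is one branch, and its Lax matrix is an explicit product of $n$ linear factors.
\item The remaining branches are solved by determinants (Theorem \ref{t2}). For $N=2$ this gives, for each $n$, a scalar equation on $4n$ points with $n-1$ first integrals. Its order in $m$ is exactly $2n-1$, also in the autonomous case (Theorem \ref{t3}).
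\item Every ABS equation is the first member of such a hierarchy (Theorem \ref{t4}).
\end{itemize}

Other hierarchies that start from LMKdV enlarge the matrices and keep them linear in $\nu$ \cite{aln,dol,fx}. They are the case $n=1$ below. Adler and Postnikov \cite{ap} studied equations on the same two-row stencils as ours. Their examples belong to lattices of Bogoyavlensky type and have Lax matrices that grow with the order, whereas our scalar equations have $2\times2$ Lax pairs at every order.

Several of our tools are classical: division of skew polynomials \cite{ore}, the description of Darboux matrices by their kernels and linear factors \cite{cie,or}, and the composition of B\"acklund transformations \cite{an}. Interpolation has been used to obtain Lax pairs for Painlev\'e equations \cite{nty}. We use it to eliminate the Lax matrix and obtain a closed equation for the fields.

Section \ref{s2} splits the compatibility condition into branches, and Section \ref{s3} solves them. Section \ref{s4} describes the nonlinear systems and gives an example. Section \ref{s5} treats the ABS list. The longer proofs are in the appendices.

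\section{Reduction of the compatibility condition}\label{s2}
In this section we reduce \eqref{cc} to a condition on a remainder, and use it to list the branches.

\subsection{Compatibility condition}
Fix $N\ge2$. The entries of a diagonal $N\times N$ matrix $w$ are written $w(s)$, $s\in\mathbb Z_N$. Let $T$ have $\nu$ in the positions $(s,s+1)$ and zeros elsewhere. Then $Tw=w^\sigma T$, where $w^\sigma(s)=w(s+1)$. Let $\A$ be the ring of polynomials in $T$ with diagonal coefficients. The dependent variable is an invertible diagonal matrix $X(l,m)$, and we take
\begin{equation}\label{ansatz}
M=T+u,\quad u=\hat XX^{-1},\qquad
L=T^n+\sum_{i=1}^{n-1}w^{(i)}T^i+\bar XX^{-1}.
\end{equation}
For $N=2$, $X=\diag(x,y)$ and $n=2k+1$, the gauge-equivalent pair $\bar X^{-1}LX$, $\hat X^{-1}MX$ is the ansatz of \cite{h12}. Put
\[
q=\det u,\qquad p=\det(\bar XX^{-1}),
\]
so that $\det M=q-(-\nu)^N$. Subscripts on $X,u,q,M$ and on scalar fields denote shifts in $m$. We also write $\Pi_j=M_{j-1}\cdots M_1M_0$, with $\Pi_0=1$.

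Since $M$ is monic, every $K\in\A$ can be written uniquely as $K=AM+r$ with $A\in\A$ and $r$ diagonal.

\begin{lemma}\label{l1}
For any invertible diagonal $u,\bar u$ we have
\begin{equation}\label{div}
\bar MK=(\bar MA+r^\sigma)M+\rho,\qquad \rho=\bar ur-ur^\sigma .
\end{equation}
Hence $\bar MKM^{-1}\in\A$ if and only if $\rho=0$. In that case either $r=0$, or $r$ is invertible and $\bar q=q$. If $\bar q=q$, then $\rho(0)=\dots=\rho(N-2)=0$ implies $\rho=0$.
\end{lemma}
\begin{proof}
We have $\bar Mr=r^\sigma T+\bar ur=r^\sigma M+\rho$, which gives \eqref{div}. The equation $\rho(s)=0$ reads $r(s+1)=r(s)\bar u(s)/u(s)$. So the entries of $r$ vanish together, and the product of the $N$ multipliers is $\bar q/q$. The last two statements follow.
\end{proof}

\subsection{The branches}
In an expansion, each expression is either identically zero or may be divided by. Formally, all entries lie in a field on which the two shifts act as commuting automorphisms. The next theorem assumes nothing else. In particular, $q$ may be constant.

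\begin{theorem}\label{t1}
The pair \eqref{ansatz} satisfies \eqref{cc} if and only if, for some $j\in\{0,\dots,n\}$,
\begin{equation}\label{branch}
L=L'\Pi_j,\qquad \hat L'M_j=\bar ML',\qquad \bar q=q_j,
\end{equation}
where $L'\in\A$ is monic of degree $n-j$ with constant term $\bar XX_j^{-1}$.
\end{theorem}
\begin{proof}
Since $\hat\Pi_jM=M_j\Pi_j$, the first two equations in \eqref{branch} imply \eqref{cc}. Conversely, if \eqref{cc} holds, those two equations hold with $j=0$. Suppose they hold for some $j$, and write $L'=AM_j+r$. If $r\ne0$, Lemma \ref{l1} gives $\bar q=q_j$ and we stop. If $r=0$, then $\hat L'=\bar MA$ and also $\hat L'=\hat AM_{j+1}$. So the two equations hold for $j+1$, with $A$ in place of $L'$. The process stops at the latest at $j=n$, where $L'=r=1$. Finally, $\Pi_j$ has constant term $X_jX^{-1}$, which determines that of $L'$.
\end{proof}

In the coordinates $(l,m+jl)$, branch $j$ is the problem \eqref{cc}, \eqref{ansatz} in degree $n-j$, together with $\bar q=q$. Branch $j=n$ is the shift $\bar X=X_n$. Branch $j=n-1$ has no unknown coefficients left:
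\begin{equation}\label{hay}
L=(T+\bar XX_{n-1}^{-1})M_{n-2}\cdots M_1M_0 .
\end{equation}
This is the only solution if $\bar q\ne q_j$ for $0\le j\le n-2$.

For $N=2$ and $n=2k+1$, the compatibility condition of \eqref{hay} is Hay's $k$-th system. So \eqref{hay} is the closed form of his Lax matrices, and it explains the shear. His formulae contain the denominators $1-q_{2i+1}/\bar q$, each of which vanishes on one of the other branches.

\section{Solution of the remaining branches}\label{s3}
By Theorem \ref{t1} it remains to solve the case $\bar q=q$ in every degree $n$. We assume this from now on, so that $q=q(m)$ and $p=p(l)$. The arguments of this section apply equally to entries in a field and to complex-valued functions on the lattice.

\subsection{The linear conditions}
For $K\in\A$ put $K^{[j]}=\bar\Pi_jK\Pi_j^{-1}$. Expand it in descending powers of $T$, with coefficients on the left, and let $\res_jK$ be the coefficient of $T^{-1}$.

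Multiplying out, with $M^{-1}=\sum_{b\ge0}(-T^{-1}u)^bT^{-1}$, gives
\[
\Pi_j=\sum_a e_{j,a}T^{j-a},\qquad \Pi_j^{-1}=\sum_b(-1)^bh_{j,b}T^{-j-b},
\]
where
\begin{align*}
e_{j,a}(s)&=\sum_{j>i_1>\dots>i_a\ge0}\ \prod_{t=1}^a u_{i_t}(s+j-i_t-t),\\
h_{j,b}(s)&=\sum_{0\le i_1\le\dots\le i_b<j}\ \prod_{t=1}^b u_{i_t}(s-i_t-t).
\end{align*}
These are loop symmetric functions in the sense of \cite{lp}. Therefore
\begin{equation}\label{entries}
\res_j(wT^i)(s)=\sum_{a+b=i+1}(-1)^b\,\bar e_{j,a}(s)\,w(s+j-a)\,h_{j,b}(s+j-a+i).
\end{equation}

\begin{lemma}\label{l2}
The matrices $K^{[1]},\dots,K^{[J]}$ all lie in $\A$ if and only if
\[
(\res_jK)(s)=0\qquad\text{for }1\le j\le J,\quad 0\le s\le N-2 .
\]
\end{lemma}
\begin{proof}
Suppose $K^{[j-1]}\in\A$. By \eqref{div}, $K^{[j]}$ is an element of $\A$ plus $\rho M_{j-1}^{-1}$, so $\res_jK=\rho$. Now use Lemma \ref{l1} and induction.
\end{proof}

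\subsection{Construction of the Lax pairs}
Set
\[
d=N(n-1),\qquad g=\lceil d/(N-1)\rceil .
\]
Let $E_0=T^n+\bar XX^{-1}$. Let $E_1,\dots,E_d$ be the matrices $wT^i$ with $1\le i\le n-1$ and $w$ a diagonal matrix unit. Define $R_J$ to be the matrix with entries $(\res_jE_i)(s)$, where $i=0,\dots,d$ labels the columns and the pairs $(j,s)$ of Lemma \ref{l2} label the rows. Its entries are given by \eqref{entries} and involve only $X_0,\dots,X_J$ and $\bar X_0,\dots,\bar X_J$.

Let $R_J^\circ$ be $R_J$ without column $0$. We call $X$ \emph{regular} if $\rank R_g^\circ=d$ at every site.

\begin{theorem}\label{t2}
If $X$ admits a matrix $L$ satisfying \eqref{cc} and \eqref{ansatz}, then
\begin{equation}\label{system}
\rank R_{g+1}\le d
\end{equation}
at every site. Conversely, a regular solution of \eqref{system} admits exactly one such $L$, namely
\begin{equation}\label{cramer}
L=\frac1\Delta\det\begin{pmatrix}E_0\ \ E_1\ \cdots\ E_d\\ R\end{pmatrix}.
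\end{equation}
Here $R$ consists of any $d$ rows of $R_g$ whose minor $\Delta$ on the columns $1,\dots,d$ is non-zero. The polynomial $\det L$ is independent of $m$.
\end{theorem}
\begin{proof}
If \eqref{cc} holds, then $L^{[j]}=L(l,m+j)\in\A$ for all $j$. By Lemma \ref{l2}, the coefficients of $L$ form a null vector of every $R_J$. This gives \eqref{system}. For regular $X$ it also gives uniqueness and, by Cramer's rule, \eqref{cramer}.

Conversely, take a non-zero null vector of $R_{g+1}$ at each site. By regularity its $E_0$-component is non-zero, and we scale it to $1$. This defines $L$ of the form \eqref{ansatz} with $L^{[1]},\dots,L^{[g+1]}\in\A$. The matrix $L^{[1]}=\bar MLM^{-1}$ is monic of degree $n$, with constant term $\hat{\bar X}\hat X^{-1}$. Both $L^{[1]}$ and $\hat L$ satisfy the conditions of Lemma \ref{l2} with $J=g$ at the site $m+1$. Their difference is thus a null vector of $\hat R_g^\circ$, and is zero. This is \eqref{cc}.

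The last statement follows from $\det\bar M=\det M$.
\end{proof}

The polynomial $\det L$ has degree $n$ in $\nu^N$. Its extreme coefficients are $\pm1$ and $p$. The other $n-1$ coefficients are first integrals of \eqref{system} in the $m$-direction.

\section{Associated nonlinear systems}\label{s4}
We now show that the general solution is regular and that the order of \eqref{system} cannot be lowered. Here the fields are complex-valued, and ``generic'' means outside countably many proper algebraic subsets.

\begin{theorem}\label{t3}
Fix any $p\ne0$ and any sequence $q(m)\ne0$, repetitions allowed. Take a generic row $X(l,\cdot)$ with these values of $q$. Take a generic monic $L(l,0)\in\A$ of degree $n$ whose constant term has determinant $p$.
\begin{enumerate}
\item These data extend uniquely to a row $X(l+1,\cdot)$ and matrices $L(l,\cdot)$ satisfying \eqref{cc}, \eqref{ansatz} and $\bar q=q$. The new row is again generic.
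\item At every site, $\rank R_J^\circ=\min\{d,(N-1)J\}$ for all $J$. In particular, the solution is regular.
\item If $(N-1)J\le d$, then $X_0,\dots,X_J,\bar X_0,\dots,\bar X_J$ obey no algebraic relation other than those that prescribe $p$ and $q$.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{aA}.

By (1), every branch of Theorem \ref{t1} has solutions. When the values of $q$ along a row are distinct, the relation $\bar q=q_j$ tells the branches apart.

By (1) and (2), the rows that can follow a given generic row form a family of dimension $Nn-1$. This dimension is unchanged by shears and by invertible point transformations. Hence these transformations cannot identify two systems with different $n$. For Hay's systems with given parameters the dimension is always $1$.

\subsection{The scalar hierarchy}
Let $N=2$. Since $\det X=xy$ is prescribed by $p$ and $q$, there is one scalar field. Now $d=g=2n-2$ and $R_{g+1}$ is square, so \eqref{system} is the single equation
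\begin{equation}\label{scalar}
\det\bigl[(\res_jE_i)(0)\bigr]_{1\le j\le2n-1,\ 0\le i\le 2n-2}=0
\end{equation}
for $x_0,\dots,x_{2n-1},\bar x_0,\dots,\bar x_{2n-1}$. For $n=1$ it is LMKdV. By Theorem \ref{t3}(3), its solutions satisfy no equation of lower order on two rows.

A generic solution can be continued rationally from each corner. Indeed, the first $2n-2$ rows of the determinant fix $L$, and they do not contain $x_{2n-1}$ or $\bar x_{2n-1}$. By \eqref{div}, the last row says that $L^{[2n-2]}$ maps $\ker M_{2n-2}$ to $\ker\bar M_{2n-2}$ at $\nu^2=q_{2n-2}$. This is a M\"obius relation between $x_{2n-1}$ and $\bar x_{2n-1}$. In the same way, $\hat L$ is fixed by the sites $1,\dots,2n-1$ and maps the image of $M$ to that of $\bar M$ at $\nu^2=q$. This is a M\"obius relation between $x_0$ and $\bar x_0$.

As an example, take $n=2$. Write $X=(\det X)^{1/2}\diag(z,1/z)$, $p=a^2$ and $q=b^2$, and put
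\[
\mathsf A=\frac ab(\bar z\hat{\bar z}-z\hat z),\qquad
\mathsf B=b(z\hat{\bar z}-\hat z\bar z),\qquad
\mathsf G=z\hat z\bar z\hat{\bar z}.
\]
The Lax pair is
\[
L=\begin{pmatrix}\nu^2+a\bar z/z&\nu z\bar zW\\ \nu W'/(z\bar z)&\nu^2+az/\bar z\end{pmatrix},\qquad
M=\begin{pmatrix}b\hat z/z&\nu\\ \nu&bz/\hat z\end{pmatrix},
\]
and \eqref{cc} becomes
\[
\hat W=W-\mathsf A/\mathsf G,\qquad \hat W'=W'+\mathsf A,\qquad \mathsf GW-W'=\mathsf A+\mathsf B .
\]
Hence $(\hat{\mathsf G}-\mathsf G)\hat W=\hat{\mathsf A}+\hat{\mathsf B}+\mathsf A-\mathsf B$. Eliminating $W$ gives the eight-point equation
\begin{equation}\label{eight}
\frac{\mathsf A_2+\mathsf B_2+\mathsf A_1-\mathsf B_1}{\mathsf G_2-\mathsf G_1}
-\frac{\mathsf A_1+\mathsf B_1+\mathsf A_0-\mathsf B_0}{\mathsf G_1-\mathsf G_0}
+\frac{\mathsf A_1}{\mathsf G_1}=0 .
\end{equation}
Its first integral is $WW'-a(z/\bar z+\bar z/z)$.

Thus the cubic ansatz $k=1$ of \cite{h12} already contains two further equations: a shear of \eqref{eight}, and the twelve-point equation \eqref{scalar} with $n=3$.

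\subsection{Relation to B\"acklund transformations}
Consider products $(T+v^{(n)})\cdots(T+v^{(1)})$, where the $v^{(i)}$ are diagonal and their determinants multiply to $p$. They depend on $Nn-1$ parameters. When the $\det v^{(i)}$ are distinct, the product determines its factors up to finitely many choices. Indeed, its determinant gives the numbers $\det v^{(i)}$ up to order, its kernel at a zero of $\det(T+v^{(1)})$ gives $v^{(1)}$, and so on. So a generic $L$ is such a product.

Propagate each factor in $m$ by the system with $n=1$. The product then satisfies \eqref{cc}, and by uniqueness it is the solution of Theorem \ref{t3}. Consecutive rows of a generic solution of \eqref{system} are therefore related by $n$ B\"acklund transformations. The equation fixes only the product of their parameters. The other symmetric functions of the parameters are the $n-1$ first integrals, which are thus independent.

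\section{Hierarchies for the ABS equations}\label{s5}
The last observation tells us how to treat other quad equations. Write an ABS equation as $Q(x,x',y,y';\al,\la)=0$. The edges $xx'$ and $yy'$ carry the parameter $\al$, and the edges $xy$ and $x'y'$ carry $\la$. Put
\[
\mathsf a=xx'+yy',\quad \mathsf b=xy+x'y',\quad \mathsf c=xy'+x'y,\quad
\mathsf s=x+x'+y+y',\quad \gamma=\al-\la .
\]
Let $H,\Theta$ be Jacobi's theta functions of modulus $\mathsf k$, and let $s_\la=H(\la)/\Theta(\la)=\sqrt{\mathsf k}\sn\la$. We use the following normalisations, with Q4 in the Jacobi form of \cite{hie}:
\begin{align*}
\mathrm{Q4}:\quad&\Theta(\la)\Theta(\gamma)\bigl[s_\al\mathsf a-s_\la\mathsf b-s_\gamma\mathsf c+s_\al s_\la s_\gamma(1+xx'yy')\bigr],\\
\mathrm{Q3}_\delta:\quad&\mathsf a\sin\al-\mathsf b\sin\la-\mathsf c\sin\gamma+\delta\sin\al\sin\la\sin\gamma,\\
\mathrm{Q2}:\quad&\al\mathsf a-\la\mathsf b-\gamma\mathsf c+\al\la\gamma(\mathsf s-\al^2+\al\la-\la^2),\\
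\mathrm{Q1}_\delta:\quad&\al\mathsf a-\la\mathsf b-\gamma\mathsf c+\delta\al\la\gamma,\\
\mathrm{H3}_\delta:\quad&e^\al\mathsf a-e^\la\mathsf b+\delta(e^{2\al}-e^{2\la}),\\
\mathrm{H2}:\quad&\mathsf a-\mathsf b-\gamma(\mathsf s+\al+\la),\\
\mathrm{H1}:\quad&\mathsf a-\mathsf b-\gamma .
\end{align*}
The equations A1 and A2 become Q1 and Q3$_0$ after a M\"obius change on alternate vertices \cite{abs}, so they are covered as well.

Let $\ket y=(y,1)^T$ and $\bra y=(1,-y)$. Define the matrix $\M(x,x';\al)$, an entire function of $\la$, by $Q=\bra{y'}\M\ket y$. We need three standard facts \cite{abs}.
\begin{itemize}
\item[(F1)] At $\la=\al$, the matrix $\M$ is a multiple of $\ket x\bra{x'}$.
\item[(F2)] $\det\M=h(x,x';\al)\kappa(\al,\la)$ with $h\not\equiv0$. The factor $\kappa$ is $\vartheta(\la)\vartheta(\gamma)$ for Q4, where $\vartheta=H\Theta$. It is $\sin\la\sin\gamma$ for Q3, $\la\gamma$ for Q2 and Q1, $e^{2\al}-e^{2\la}$ for H3, and $\gamma$ for H2 and H1.
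\item[(F3)] The equation has the symmetry of the square and is consistent around the cube. Hence, on a generic solution of $Q(x,\bar x,\hat x,\hat{\bar x};\al,\be)=0$,
\[
\M(\hat x,\hat{\bar x};\al)\M(x,\hat x;\be)=c\,\M(\bar x,\hat{\bar x};\be)\M(x,\bar x;\al)
\]
for a scalar $c$. By (F2), $c$ is independent of $\la$.
\end{itemize}

A \emph{path} from $x$ to $\bar x$ consists of values $x=y_0,y_1,\dots,y_n=\bar x$ and parameters with $\al_1+\dots+\al_n=\al$. Its matrix is
\[
\M(y_{n-1},y_n;\al_n)\cdots\M(y_0,y_1;\al_1).
\]
Let $V_n$ be the $\C$-linear span of all path matrices with given $x,\bar x,\al$. This space replaces the polynomial ansatz \eqref{ansatz}.

\begin{lemma}\label{l3}
For generic $x,\bar x,\al$ we have $\dim V_n=2n-1$. If $L$ is a generic path matrix and $f(\la)L\in V_n$ for a meromorphic function $f$, then $f$ is constant.
\end{lemma}
The proof is in Appendix \ref{aB}.

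Any $2n-1$ fixed generic choices of the intermediate data thus give a basis $E_0,\dots,E_{2n-2}$ of $V_n$, polynomial in $x$ and $\bar x$. Put $M_j=\M(x_j,x_{j+1};\be_j)$, where $\be_j=\be(m+j)$, and define $\Pi_j$ and $K^{[j]}$ as before. Let
\[
\ell_j(K)=\text{the constant term at $\la=\be_j$ of }\ \bra{\bar x_{j+1}}K^{[j]}\ket{x_{j+1}}.
\]
When the $\be_j$ are distinct, this is simply the value at $\be_j$. The $n$-th member of the hierarchy is
\begin{equation}\label{absn}
\det\bigl[\ell_j(E_i)\bigr]_{0\le i,j\le 2n-2}=0 .
\end{equation}
For $n=1$ it is the ABS equation itself. A change of basis multiplies it by a function of $x_0,\bar x_0$. Factors that contain neither $x_{2n-1}$ nor $\bar x_{2n-1}$ are discarded.

\begin{theorem}\label{t4}
Take any of the equations above and any $n\ge1$. Let $\al$ be generic. Let the $\be_j$ be generic subject to any prescribed equalities between them; for instance, they may all be equal.
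\begin{enumerate}
\item Equation \eqref{absn} holds for generic rows related by $n$ B\"acklund transformations whose parameters add up to $\al$. These rows satisfy no equation of lower order.
\item Equation \eqref{absn} is a non-degenerate M\"obius relation between $x_{2n-1}$ and $\bar x_{2n-1}$, and also between $x_0$ and $\bar x_0$.
\item For generic solutions, \eqref{absn} is equivalent to $\hat LM=c\,\bar ML$, where $c$ is a non-zero scalar independent of $\la$ and
\begin{equation}\label{absL}
L=\det\begin{pmatrix}E_0&\cdots&E_{2n-2}\\ \ell_j(E_0)&\cdots&\ell_j(E_{2n-2})\end{pmatrix}_{0\le j\le 2n-3}.
\end{equation}
Ratios of values of $\det L$ give $n-1$ independent first integrals.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{aC}.

As in \eqref{branch}, multiplying $L$ on the right by $\Pi_j$ gives Lax pairs for the sheared equations. With $n=1$ these are the direct analogues of Hay's hierarchy. With $n\ge2$ they have higher order.

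\section{Discussion}
The polynomial expansion of the LMKdV Lax pair has been solved in every degree and for every matrix size. Each degree above the first either shears the lattice or raises the order of the equation. Hay's hierarchy is the branch on which all of them shear. The opposite branch gives equations of unbounded order, and these exist for the whole ABS list.

The new equations are closed rational forms of iterated B\"acklund transformations, so known solutions of the quad equations give solutions of them. For the graded ansatz, Theorems \ref{t1}--\ref{t3} show that the expansion has no other family of regular solutions.

For the ABS list we have constructed the hierarchy and proved its order for generic parameters. We have not classified all Lax matrices compatible with a given ABS matrix. Another open case is that of graded matrices whose leading coefficient is singular.

\appendix
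\section{Proof of Theorem \ref{t3}}\label{aA}
Let $\mathcal L$ be the set of monic elements of $\A$ of degree $n$ whose constant term has determinant $p$. It is an irreducible variety of dimension $Nn-1$.

\emph{Part (1).} Fix an invertible $u$ and a zero $\nu_0$ of $\det M$. Write $L=AM+r$. Each $r(s)$ is the corresponding entry of the constant term of $L$, plus terms that do not involve the constant term. So $r$ is invertible for generic $L\in\mathcal L$. By Lemma \ref{l1}, the only continuation is
\[
\bar u=ur^\sigma r^{-1},\qquad \hat L=\bar MA+r^\sigma\in\mathcal L .
\]

The rational map $L\mapsto\hat L$ preserves $\det L$, and it is injective where $\det L(\nu_0)\ne0$. Indeed, the image of $\bar M(\nu_0)$ is $\hat L(\nu_0)$ applied to the image of $M(\nu_0)$. This hyperplane determines $\bar u$, and then $L=\bar M^{-1}\hat LM$. The map is therefore birational. So a generic $L$ propagates uniquely in both directions of $m$, and it is generic at every site.

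Likewise, $\ker\bar M(\nu_0)=L(\nu_0)\ker M(\nu_0)$ shows that $u\mapsto\bar u$ is birational for fixed generic $L$. Applying this site by site shows that the new row is generic.

\emph{Part (2).} We may assume $n\ge2$. We may also assume $J\ge n-1$, because the claim for $J=n-1$ says that the rows of $R^\circ_{n-1}$ are independent. The stated rank is the largest possible. By semicontinuity it suffices to attain it for one row $X$ and generic $L$.

Choose $\nu_i$ with $(-\nu_i)^N=q_i$, taking the same root whenever two $q_i$ are equal. Take the row with $u_i=-\nu_i\cdot1$. Then $\Pi_J=\chi(T)$, where $\chi(t)=\prod_{i<J}(t-\nu_i)$. Put $B=\C[t]/(\chi)$, and let $P_a$ denote the polynomials of degree less than $a$. The left module $\A/\A\Pi_J$ is $B^N$, through
\[
\sum_i w^{(i)}T^i\longmapsto k=(k_s),\qquad k_s=\sum_iw^{(i)}(s)t^i .
\]
The ring $\A$ acts on it by its matrices, with $\nu$ replaced by $t$.

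The kernel of $\bar M_i$ on $B^N$ has dimension at most one. Indeed, $\bar u_i(s)k_s+tk_{s+1}=0$ determines $k$ from $k_0$ and forces $(q_i-(-t)^N)k_0=0$. By the choice of roots, $q_i-(-t)^N$ is $t-\nu_i$ times a unit of $B$, so its annihilator is one-dimensional. Hence $\dim\ker\bar\Pi_J\le J$.

Let $f=(f_s)$ be the image of $L$ in $B^N$. It lies in $\ker\bar\Pi_J$, and $f_0$ is a unit for generic $L$. Since $\dim B=J$, we obtain $\ker\bar\Pi_J=Bf$.

By Lemma \ref{l2}, a null vector of $R_J^\circ$ gives an element $k\in\ker\bar\Pi_J$ with every $k_s\in tP_{n-1}$. It is determined by $k$, because $J\ge n-1$. Thus $k=tcf$, where $c\in B$ and $cf_s\in P_{n-1}$ for all $s$. Put $e=J-n+1$. The form on $B$ that sends $(a,b)$ to the sum of the finite residues of $ab/\chi$ is non-degenerate, and under it $P_{n-1}$ is orthogonal to $P_e$. So $c$ is orthogonal to
\[
U=f_0P_e+\dots+f_{N-1}P_e\subset B .
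\]

We claim that $\dim U=\min\{Ne,J\}$ for generic $L$. This is clear if $e=0$. Otherwise take
\[
f_s=t^n+\ep^{-1}t^{\min\{se,\,n-1\}}+c_s,\qquad c_0=0,\quad c_1=\ep p,\quad c_s=1\ \ (s\ge2).
\]
This is an element of $\mathcal L$. As $\ep\to0$ we have $\ep f_s\to t^{\min\{se,\,n-1\}}$, and for these monomials $U=P_{\min\{Ne,J\}}$. Semicontinuity proves the claim.

The nullity of $R_J^\circ$ is therefore at most
\[
\max\{0,J-Ne\}=\max\{0,d-(N-1)J\},
\]
which gives (2).

\emph{Part (3).} Fix a generic row $X$ and a generic $\bar X_0$. Consider the rational map from the $d$ remaining coefficients of $L$ to $(\bar u_0,\dots,\bar u_{J-1})$. With the determinants prescribed, the target is irreducible of dimension $(N-1)J$. The fibre through a generic $L$ lies in $L+\ker R_J^\circ$, which has dimension $d-(N-1)J$ by (2). So the map is dominant. \qed

\section{Proof of Lemma \ref{l3}}\label{aB}
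\emph{Upper bound for Q4.} The Q4 matrix is a matrix theta function of the kind introduced by Sklyanin \cite{skl}. Let $\omega=2\mathrm K$ and $\omega'=i\mathrm K'$, where $\mathrm K,\mathrm K'$ are the complete elliptic integrals. Put $\mu_\al(\la)=-\exp(-\pi i(2\la-\al+\omega')/\omega)$. The shift by $\omega$ changes the signs of $s_\la$ and $s_\gamma$, and the shift by $\omega'$ inverts them. With the shift rules for $H$ and $\Theta$, this gives
\begin{align*}
\M(\la+\omega)&=-\sigma_3\M(\la)\sigma_3,&
\M(\la+\omega')&=\mu_\al(\la)\,\sigma_1\M(\la)\sigma_1,\\
\vartheta(\la+\omega)&=-\vartheta(\la),&
\vartheta(\la+\omega')&=\mu_0(\la)\vartheta(\la),
\end{align*}
where $\sigma_1,\sigma_3$ are Pauli matrices. The zeros of $\vartheta$ are simple and form the lattice $\mathbb Z\omega+\mathbb Z\omega'$.

At $\la=0$, the matrix $\M(y,y';\al)$ is a multiple of $\ket{y'}\bra y$. So a product $\M(y_1,y_2;\al_2)\M(y_0,y_1;\al_1)$ vanishes at $\la=0$, and hence on the whole lattice. Its quotient by $\vartheta$ is entire. By the product rule, the value of this quotient at $0$ maps $\ket{y_0}$ into $\C\ket{y_2}$.

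It follows that a path matrix divided by $\vartheta^{\lfloor n/2\rfloor}$ is entire. Its components in the basis $1,\sigma_1,\sigma_2,\sigma_3$ are theta functions of order $\lceil n/2\rceil$, with multipliers that depend only on $\al=\sum\al_i$. Such matrices form a space of dimension $4\lceil n/2\rceil$. For generic $\al$, evaluation at $0$ maps this space onto all $2\times2$ matrices.

If $n$ is even, the value at $0$ maps $\ket x$ into $\C\ket{\bar x}$, which is one linear condition. If $n$ is odd, the value is a multiple of $\ket{\bar x}\bra x$, which is three conditions. In both cases $\dim V_n\le2n-1$.

\emph{Upper bound for the other equations.} Consider the property that any $2n$ path matrices with the same $x,\bar x,\al$ are linearly dependent. It is expressed by the vanishing of determinants, so it survives limits. In particular it holds for Q4 with any $\al$. It also survives three further operations:
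\begin{itemize}
\item multiplying $Q$ by a constant;
\item a common affine change of the fields, which conjugates $\M$ up to a scalar;
\item a common affine change of the parameters, including $\la$.
\end{itemize}
These operations lead from Q4 to all the other equations (compare \cite{nah}). In the table, each substitution is applied to all four fields or to both parameters, and one takes the leading term as $\mathsf k\to0$ or $\ep\to0$.
\[
\begin{array}{l|lll}
\mathrm{Q4}\to\mathrm{Q3}_\delta& &x\mapsto(\mathsf k/\delta)^{1/2}x&\\
\mathrm{Q3}_1\to\mathrm{Q2}&\al\mapsto\ep\al&x\mapsto1-\ep^2x/2&\\
\mathrm{Q3}_\delta\to\mathrm{Q1}_\delta&\al\mapsto\ep\al& &\delta\mapsto\delta/\ep^2\\
\mathrm{Q3}_\delta\to\mathrm{H3}_\delta&\al\mapsto-i(\al-\log\ep)& &\delta\mapsto-4\ep\delta\\
\mathrm{H3}_{-1}\to\mathrm{H2}&\al\mapsto-\ep\al&x\mapsto1+\ep x&\\
\mathrm{H2}\to\mathrm{H1}&\al\mapsto\ep\al&x\mapsto x+1/(4\ep)&
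\end{array}
\]
The case Q3$_0$ is the further limit $\delta\to0$. So $\dim V_n\le2n-1$ for every equation.

\emph{Lower bound.} Let $L$ and $L'$ be the matrices of two paths close to a generic one, and suppose that $L'=f(\la)L$. By (F2), $\det L$ and $\det L'$ have simple zeros at $\al_i$ and $\al_i'$ respectively, and no other zeros nearby. Their ratio is the square $f^2$, so $\al_i'=\al_i$. By (F1), the kernel of $L$ at $\al_1$ is $\C\ket{y_1}$, so $y_1'=y_1$. Cancel the first factor and repeat. We find that the paths coincide and that $f=1$.

The paths depend on $2n-2$ parameters. So $(c,\text{path})\mapsto cL$ is a locally injective holomorphic map from a manifold of dimension $2n-1$ into $V_n$. Hence $\dim V_n=2n-1$, and by invariance of domain the map is open.

If $fL\in V_n$, then for small $\ep$ the matrix $(1+\ep f)L$ is a constant multiple of a nearby path matrix. By the argument above, $f$ is constant. \qed

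\section{Proof of Theorem \ref{t4}}\label{aC}
Put $J=2n-2$. Suppose that $K^{[j]}$ is holomorphic at $\be_j$. By (F1) and (F2), the matrix $K^{[j+1]}=\bar M_jK^{[j]}M_j^{-1}$ has at most a simple pole there. Its residue is a non-zero multiple of $\ell_j(K)\ket{\bar x_j}\bra{x_j}$. At the points $\be_i\ne\be_j$, the matrix $M_j$ is invertible. Hence $\ell_0(K)=\dots=\ell_{j-1}(K)=0$ if and only if $K^{[1]},\dots,K^{[j]}$ are holomorphic at all the $\be_i$.

Take a generic row $x$ and a generic path at $m=0$, with matrix $L$. The quad equation transports the path along the row, birationally in its fields, and so generates a row $\bar x$. By (F3), every $L^{[j]}$ is a constant multiple of a path matrix. So $\ell_j(L)=0$ for all $j$, and \eqref{absn} holds.

\emph{Claim. The common kernel of $\ell_0,\dots,\ell_{J-1}$ on $V_n$ is $\C L$.}

This is trivial for $n=1$, so let $n\ge2$. Let $K$ lie in the kernel. Put $\phi=(\adj\Pi_J)\xi$, where $\xi$ is a generic constant vector. Then
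\[
\det\bar\Pi_J\cdot\det(K\phi,L\phi)=(\det\Pi_J)^2\det(K^{[J]}\xi,L^{[J]}\xi).
\]
By (F2), $\det\bar\Pi_J$ is a constant multiple of $\det\Pi_J$. Therefore
\begin{equation}\label{jet}
\det(K\phi,L\phi)\ \text{ vanishes on the divisor }\ \mathcal D=[\be_0]+\dots+[\be_{J-1}].
\end{equation}

For a generic row, $\phi(\be_j)\ne0$, because the kernel $\C\ket{x_{i+1}}$ of each singular factor can be chosen independently of the earlier factors. So the $J$ linear conditions \eqref{jet} on $K$ depend on the row only through the jet on $\mathcal D$ of the direction of $\phi$.

This jet determines $x_1,\dots,x_J$. Indeed, $\phi(\be_0)$ is a multiple of $\ket{x_1}$. The vector $M_0\phi/\det M_0$ plays the role of $\phi$ for the row starting at $x_1$, and the jet of its direction on $\mathcal D-[\be_0]$ is then known. Now repeat. The space of jets has dimension $J$, so a generic row gives a generic jet. It thus suffices to find one $\phi$ for which \eqref{jet} forces $K\in\C L$.

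Take $\phi=(e^{1/\la},1)^T$. The function $e^{1/\la}$ is transcendental over the meromorphic functions on $\C$. So if $\det(K\phi,L\phi)$ vanishes identically, then every vector is an eigenvector of $L^{-1}K$. Then $K=f(\la)L$, and $K\in\C L$ by Lemma \ref{l3}.

The functions $\det(K\phi,L\phi)$ therefore form a space of dimension $J$, holomorphic on $\C\setminus\{0\}$, and its Wronskian is not identically zero. Write the conditions \eqref{jet} with divided differences. Their determinant is holomorphic in the $\be_j$, and it is a non-zero constant times the Wronskian when all the $\be_j$ coincide. So it is generically non-zero for every pattern of equalities. This proves the claim.

Now fix the row $x$ and the value $\bar x_0$. By the claim, two nearby paths that generate the same $\bar x_1,\dots,\bar x_J$ have proportional matrices. By Appendix \ref{aB} they coincide. Since the paths depend on $J$ parameters, the values $(\bar x_1,\dots,\bar x_J)$ fill an open set. So there is no equation of lower order, which completes (1).

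On this open set, \eqref{absL} is a non-zero multiple of the path matrix. Up to sign, the left side of \eqref{absn} is
\[
\ell_J(L)=\bra{\bar x_{J+1}}L^{[J]}(\be_J)\ket{x_{J+1}} .
\]
The matrix $L^{[J]}(\be_J)$ is invertible and contains neither $x_{J+1}$ nor $\bar x_{J+1}$. So \eqref{absn} is a non-degenerate M\"obius relation between these two variables. It says that $\bar x_{J+1}$ is the value generated by the path.

The pairs of rows generated by paths are thus Zariski dense in the irreducible hypersurface defined by \eqref{absn}. By (F3), this description is unchanged when $m$ is reversed. This gives the relation between $x_0$ and $\bar x_0$, and proves (2).

The transported path is again generic. So at the next site \eqref{absL} is a multiple of its matrix, and (F3) gives $\hat LM=c\,\bar ML$. This is a rational identity in the fields. It holds on an open subset of the hypersurface, and hence at its generic point. Conversely, if it holds along the row, then every $\ell_j(L)$ vanishes, which gives \eqref{absn}.

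Finally, by (F2), $\hat{L}$ and $L$ have proportional determinants, and on the open set above $\det L$ is a constant multiple of $\prod_i\kappa(\al_i,\la)$. Ratios of its values are therefore first integrals. They determine the $\al_i$ locally, so $n-1$ of them are independent. \qed

\end{document}
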